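\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\CMSO}{\ensuremath{\mathsf{CMSO}}}
\newcommand{\Del}{\textsc{$\Cc$-Deletion}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}
\DeclareMathOperator{\pw}{\mathbf{pw}}
\DeclareMathOperator{\ctw}{\mathbf{ctw}}
\DeclareMathOperator{\wrap}{\mathsf{wrap}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A kernelization meta-theorem for tournaments}
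\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the problem of deleting $k$ vertices from a tournament, or from a semi-complete digraph, so that the rest belongs to a fixed class. We prove that it has a polynomial kernel for every hereditary class of bounded pathwidth that is definable in counting monadic second-order logic. This covers the exclusion of any finite family of digraphs as topological minors, strong minors, or immersions. For immersions the degree of the kernel is an absolute constant, whereas for topological minors it must depend on the excluded digraph unless $\collapse$. All these problems can also be solved in time $2^k\cdot n^{\Oh(1)}$ and approximated within a factor of $3+\varepsilon$. Finally, we prove a linear Erd\H{o}s--P\'osa bound for topological minors in tournaments, which answers a question of Bo\.zyk and Pilipczuk.
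\end{abstract}

\section{Introduction}

Kernelization measures how far an instance of a hard problem can be shrunk in polynomial time. A \emph{compression} of size $f$ for a parameterized problem is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance of some fixed language, written with at most $f(k)$ bits. It is a \emph{kernel} if the output is an instance of the original problem. The most useful results in the area are meta-theorems, which give kernels of polynomial size for whole families of problems.

For undirected graphs such theorems rest on \emph{protrusions}, that is, subgraphs of bounded treewidth attached to the rest of the graph at boundedly many vertices. Bodlaender et al.~\cite{Meta} used them to derive kernels on graphs of bounded genus from the logical description of a problem. On general graphs, Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} treated \textsc{Planar $\Ff$-Deletion}, which amounts to deleting $k$ vertices to reach a minor-closed class of bounded treewidth. They obtained a polynomial kernel, a randomized constant-factor approximation and, for connected forbidden minors, a single-exponential algorithm. The degree of their kernel has to depend on the class~\cite{GJLS}. For edge deletions and immersions there are linear kernels, provided the forbidden graphs are connected and one of them is planar and subcubic~\cite{GPRTW}.

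No such theory should be expected for general digraphs. Already \textsc{Directed Feedback Vertex Set} was recently shown to have no polynomial compression unless $\collapse$~\cite{KK}. The situation is better in tournaments and semi-complete digraphs, thanks to the containment theory of Chudnovsky, Fradkin, Kim, and Seymour~\cite{CFS,CS,FS,KS} and its algorithmic development by Fomin and Pilipczuk~\cite{Jungles,FP}. This theory has two parts. Excluding an immersion bounds the \emph{cutwidth}, while excluding a topological minor or a strong minor bounds the \emph{pathwidth}. Pathwidth is the more general parameter, and it is the one suited to vertex deletions: one vertex added to a transitive tournament can make the cutwidth arbitrarily large.

Bo\.zyk and Pilipczuk~\cite{BPkernel} proposed to build a protrusion-based theory of kernelization on these results. They proved that hitting the immersions of a fixed digraph $H$ in a tournament with $k$ arcs has a polynomial kernel, and they asked whether its degree can be made independent of $H$. Their proof uses cutwidth throughout. For the corresponding vertex deletion problems, fixed-parameter tractability follows from the methods of~\cite{Jungles,FP}. As far as we know, however, the only general source of polynomial kernels for them has been \textsc{$d$-Hitting Set}, which applies when the target class has finitely many forbidden subtournaments. Excluding a single topological minor may forbid infinitely many minimal subtournaments, as the gadgets in Section~\ref{sec:lower} show.

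In this paper we develop the pathwidth part of the theory. The result is an analogue of the theorems of~\cite{FLMS,GJLS} for tournaments, in which the target class need not be closed under any minor relation.

\subparagraph*{Our contribution.}
For a class $\Cc$ of semi-complete digraphs, consider the following problem.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\Del\\[2pt]
\textbf{Input:} A semi-complete digraph $T$ and a positive integer $k$.\\
\textbf{Parameter:} $k$\\
\textbf{Question:} Is there a set $S\subseteq V(T)$ with $|S|\leq k$ and $T-S\in\Cc$?
\end{minipage}}
\end{center}

We write \CMSO{} for counting monadic second-order logic with quantification over vertices and vertex sets. A class is \emph{hereditary} if it is closed under deleting vertices. Multiplicative constants hidden in the $\Oh(\cdot)$-notation, and degrees of polynomial running times, may depend on $\Cc$. Our main result is the following.

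\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\Cc$ be a \CMSO-definable class of semi-complete digraphs, each of pathwidth at most $\eta$, where $\eta\geq 1$. Then \Del{} has a compression of size $\Oh(k^{\eta+3})$. If $\Cc$ is hereditary, then \Del{} has a kernel of size $\Oh(k^{c\eta})$, and this kernel maps tournaments to tournaments.
\end{theorem}

\begin{corollary}\label{cor:classes}
\Del{} has a polynomial kernel, both on tournaments and on semi-complete digraphs, in each of the following cases:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Cc$ is defined by excluding a finite nonempty family of digraphs as topological minors;
\item $\Cc$ is defined by excluding a finite nonempty family of digraphs as immersions;
\item $\Cc$ is closed under taking semi-complete strong minors and omits some semi-complete digraph.
\end{enumerate}
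\end{corollary}

The excluded digraphs are arbitrary: no planarity, degree, or connectivity condition is needed. We next answer, for vertex deletions, the question of whether the degree has to depend on the class. It does not for immersions, nor for deletion to a given pathwidth. (See~\cite{GGHS} for work on the latter problem in undirected graphs.) It does for topological minors.

\begin{theorem}\label{thm:uniform}
In the setting of Theorem~\ref{thm:main}, suppose that $\Cc$ has bounded cutwidth, or that $\Cc$ consists of all semi-complete digraphs of pathwidth at most $\eta$. Then the two size bounds can be replaced by $\Oh(k^4)$ and $\Oh(k^c)$, respectively. This applies in particular to case (b) of Corollary~\ref{cor:classes}.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every positive integer $\delta$ there is a strongly connected digraph $H$ on $8\delta+21$ vertices with the following property. Let $\Cc$ be the class of semi-complete digraphs that exclude $H$ as a topological minor. Then for no $\varepsilon>0$ does \Del{} on tournaments have a compression of size $\Oh(k^{\delta-\varepsilon})$, unless $\collapse$. The same holds for the subclass of $\Cc$ formed by the digraphs of pathwidth at most $4\delta+12$.
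\end{theorem}

The last sentence shows that the linear dependence of the degree on $\eta$ in Theorem~\ref{thm:main} is optimal. The other two results of~\cite{FLMS} also have analogues. In both of them the constant is independent of the class.

\begin{theorem}\label{thm:algo}
Let $\Cc$ be a hereditary \CMSO-definable class of semi-complete digraphs of bounded pathwidth. Then \Del{} can be solved in time $2^k\cdot n^{\Oh(1)}$ on $n$-vertex inputs. For every fixed $\varepsilon>0$, the minimum size of a deletion set can be approximated within a factor of $3+\varepsilon$ in polynomial time.
\end{theorem}

The simplest case of these theorems is \textsc{Feedback Vertex Set in Tournaments}, where $\Cc$ consists of the transitive tournaments. Sharper bounds are known for that problem: a kernel with $k^{1+o(1)}$ vertices~\cite{BBTW}, an algorithm with a smaller exponential base~\cite{KL}, and a $2$-approximation~\cite{LMMPPS}.

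Our last result concerns packing and covering. Raymond~\cite{Raymond} proved the Erd\H{o}s--P\'osa property for strongly connected topological minors in tournaments. Bo\.zyk and Pilipczuk~\cite{BPep} removed the connectivity assumption, obtained the bound $\Oh_H(k\log k)$, and left open whether a linear bound holds.

\begin{theorem}\label{thm:ep}
For every digraph $H$ there is a constant $c_H$ such that, for every $k\geq1$, every semi-complete digraph has either $k$ vertex-disjoint subdivisions of $H$, or a set of at most $c_H\cdot k$ vertices that meets all subdivisions of $H$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{itemize}
\item The obstructions to small pathwidth found by Fradkin and Seymour~\cite{FS} have bounded size. Packing them greedily gives a set $X$ of $\Oh(k)$ vertices such that $T-X$ has bounded pathwidth.
\item We cut a decomposition of $T-X$ at $\Oh(k^2)$ points. If a vertex of $X$ has arcs both to and from one of the resulting segments, then it has many outneighbors before the segment and many inneighbors after it. All such vertices that survive the deletion must share a bag, so at most $\eta$ of them survive.
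\item For every segment, every choice of survivors, and every logical type, we record the least number of deletions that gives the segment this type. These tables form the compression.
\item We show that \Del{} is $\mathsf{NP}$-hard whenever $\Cc$ is infinite, hereditary, and of bounded pathwidth. This lets us translate the tables back into a tournament.
\end{itemize}

Our segments are a version of the \emph{near-protrusions} of~\cite{FLMS}, which become protrusions once a solution is removed. The use of logical types follows~\cite{Meta}, and returning from a compression through $\mathsf{NP}$-hardness is a standard device; see for instance~\cite{BTY}. The new point is the second step. In an undirected graph the number of near-protrusions is not bounded in terms of $k$, and~\cite{FLMS} relies on properties of minors to reduce them. In a tournament, $\Oh(k^2)$ near-protrusions cover all but $\Oh(k^2)$ vertices, so we can afford to tabulate every one. In particular, and unlike in~\cite{BPkernel}, we never need to bound the number of deletions inside a segment. This is why arbitrary \CMSO{} properties can be handled.

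Because of the last step, the parameter of the output is polynomial in $k$ but may exceed $k$. We do not know whether this can be avoided. We also do not know whether hitting topological minors with \emph{arcs} has a polynomial kernel in tournaments.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$. Digraphs are finite and have no loops or parallel arcs; two opposite arcs are allowed. The vertex set and the arc set of $D$ are $V(D)$ and $A(D)$. Classes of digraphs are nonempty and closed under isomorphism, and excluded digraphs have at least one vertex. A \emph{solution} to an instance $(T,k)$ of \Del{} is a set $S$ with $|S|\leq k$ and $T-S\in\Cc$.

\subparagraph*{Tournaments.}
A digraph is \emph{semi-complete} if any two distinct vertices are joined by at least one arc, and a \emph{tournament} if they are always joined by exactly one. For disjoint vertex sets $A,B$ we write $A\Rightarrow B$ if all arcs from $A$ to $B$ are present and there is no arc from $B$ to $A$. We use the same notation for single vertices. The \emph{chain} of semi-complete digraphs $T_1,\ldots,T_r$ is their disjoint union with arcs added so that $V(T_i)\Rightarrow V(T_j)$ for $i<j$. The chain of $r$ copies of $Z$ is denoted by $r\cdot Z$.

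\subparagraph*{Pathwidth and cutwidth.}
As in~\cite{BPep}, we describe path decompositions by intervals. An \emph{interval decomposition} of a semi-complete digraph $T$ assigns to each vertex $v$ a nonempty compact interval $I(v)\subseteq\mathbb{R}$ so that $I(u)<I(v)$ implies $u\Rightarrow v$. Here $I(u)<I(v)$ means $\max I(u)<\min I(v)$. Equivalently,
\begin{equation}\label{eq:arc}
\min I(u)\leq\max I(v)\qquad\text{for every arc }(u,v).
\end{equation}
The \emph{bag} at $\alpha\in\mathbb{R}$ is the set of vertices whose intervals contain $\alpha$. The \emph{width} of $I$ is the largest size of a bag, and the \emph{pathwidth} $\pw(T)$ is the least width of an interval decomposition. We do not subtract $1$, so nonempty transitive tournaments have pathwidth $1$. By enlarging the intervals slightly, one can make all endpoints distinct without changing the width.

A \emph{cut} of a vertex ordering splits it into a prefix and a suffix, and the arcs from the suffix to the prefix are the \emph{backward} arcs of the cut. The \emph{cutwidth} $\ctw(T)$ is the least $w$ such that, in some ordering, every cut has at most $w$ backward arcs.

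\begin{theorem}[Fomin and Pilipczuk~\cite{FP}]\label{thm:compute}
For fixed $w$, given a semi-complete digraph on $n$ vertices, one can in time $\Oh(n^2)$ find an interval decomposition of width at most $w$ or conclude that none exists.
\end{theorem}

\subparagraph*{Containment relations.}
A \emph{subdivision} of $H$ in $T$ maps the vertices of $H$ to distinct vertices of $T$, called \emph{branch vertices}, and each arc of $H$ to a directed path from the image of its tail to the image of its head. The paths must be internally disjoint and have no branch vertex in their interiors. If there is a subdivision, then $H$ is a \emph{topological minor} of $T$. In an \emph{immersion}, the paths only have to be arc-disjoint. Finally, $H$ is a \emph{strong minor} of $T$ if there are disjoint nonempty sets $V_u\subseteq V(T)$ for $u\in V(H)$, each inducing a strongly connected digraph, with an arc from $V_u$ to $V_v$ whenever $(u,v)\in A(H)$.

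\subparagraph*{Triples.}
A \emph{$t$-triple} consists of $3t$ distinct vertices $a_i,b_i,c_i$, $i\in[t]$, such that $(a_i,b_j)$, $(b_i,c_j)$, and $(c_i,a_i)$ are arcs for all $i,j\in[t]$.

\begin{theorem}[Fradkin and Seymour~\cite{FS}]\label{thm:FS}
There is a function $g$ such that every semi-complete digraph without a $t$-triple has pathwidth at most $g(t)$.
\end{theorem}

The following properties of triples are well known. We include the proof to fix the constants.

\begin{lemma}\label{lem:triple}
Suppose a semi-complete digraph $T$ has a $t$-triple. Then the triple contains a subdivision of every digraph with at most $t$ vertices and at most $t$ arcs. Moreover, every set $S$ with $\pw(T-S)\leq\eta$ contains at least $t-\eta$ vertices of the triple.
\end{lemma}
\begin{proof}
For the first assertion, choose the branch vertices among $b_1,\ldots,b_t$ and route the $i$-th arc through $c_i$ and $a_i$.

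Deleting $s<t$ vertices from a $t$-triple leaves a $(t-s)$-triple. So for the second assertion it suffices to show that $\pw(T)\geq t$. Let $I$ be an interval decomposition of $T$, and let $\beta$ be the least right endpoint of the intervals $I(b_j)$. If all these intervals contain $\beta$, we are done. Otherwise one of them lies to the right of $\beta$. Then \eqref{eq:arc} gives $\min I(a_i)\leq\beta<\max I(c_i)$ and $\min I(c_i)\leq\max I(a_i)$. Hence the bag at $\beta$ contains $a_i$ or $c_i$ for every $i$.
\end{proof}

\subparagraph*{Logic.}
Formulas of \CMSO{} quantify over vertices and sets of vertices. They can test equality, membership, the arc relation, and the size of a set modulo a fixed integer. When vertices carry colors from a fixed finite set, formulas can test colors too. A class $\Cc$ is \emph{\CMSO-definable} if it consists of the semi-complete digraphs that satisfy some sentence. We need three standard facts, which are derived in Appendix~\ref{app:logic}.

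Read from left to right, an interval decomposition with distinct endpoints is a sequence of events in which every vertex is first \emph{opened} and later \emph{closed}. If the width is at most $w$, we keep the open vertices in $w$ numbered slots, placing each new vertex in the first free slot. The \emph{code} of the decomposition has one letter for each event. For an opening, the letter records the slot, the color of the vertex, and its arcs to and from the occupant of every other slot. For a closing, it records the slot. The alphabet depends only on $w$ and on the set of colors.

\begin{lemma}\label{lem:automaton}
For every \CMSO{} sentence $\varphi$ and every $w$ there is a finite automaton that accepts the code of a decomposition of $T$ of width at most $w$ if and only if $T$ satisfies $\varphi$.
\end{lemma}

\begin{lemma}\label{lem:opt}
Fix a \CMSO{} sentence $\varphi$ and an integer $w$. Given a colored semi-complete digraph $T$ with $\pw(T)\leq w$, one can in polynomial time find a smallest set $S$ such that $T-S$ satisfies $\varphi$, or conclude that there is no such set.
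\end{lemma}

A \emph{$b$-piece} is a possibly empty semi-complete digraph whose vertices have colors in $\{\mathsf{in},\mathsf{out},\mathsf{both}\}^b$. A \emph{$b$-context} is a semi-complete digraph whose vertex set is partitioned into two sets $L,R$ and a sequence of \emph{boundary} vertices $y_1,\ldots,y_b$. For a $b$-context $D$ and a $b$-piece $G$, we form the semi-complete digraph $D\oplus G$ from their disjoint union. We add arcs so that $L\Rightarrow V(G)$ and $V(G)\Rightarrow R$, and we join each $v\in V(G)$ with $y_i$ as prescribed by the $i$-th coordinate of its color.

\begin{lemma}\label{lem:types}
For every \CMSO{} sentence $\varphi$ and every $b$, the $b$-pieces can be partitioned into finitely many \CMSO-definable classes, called \emph{types}, such that the truth of $\varphi$ in $D\oplus G$ depends only on $D$ and on the type of $G$.
\end{lemma}

\section{Finding near-protrusions}\label{sec:finding}

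In this section we fix integers $p\geq\eta\geq1$, and hidden constants depend only on them. No logic is used here. Our aim is the following structure.

\begin{definition}\label{def:seg}
A \emph{segmentation} of $(T,k)$ consists of a partition of $V(T)$ into a set $M$ and \emph{segments} $U_1,\ldots,U_m$, together with a partition of $M$ into sets $L_j,R_j,B_j,Y_j$ for every $j\in[m]$. Parts may be empty. We require the following for all $j\in[m]$.
\begin{enumerate}[label=(S\arabic*),ref=(S\arabic*)]
\item\label{s:size} We have $|M|,m\in\Oh(k^2)$, $|Y_j|\in\Oh(k)$, $|B_j|\in\Oh(1)$, and $\pw(T[U_j])\in\Oh(1)$.
\item\label{s:order} We have $L_j\Rightarrow U_j$, $U_j\Rightarrow R_j$, and $U_i\Rightarrow U_j$ for all $i<j$.
\item\label{s:witness} There are sets $L'_j\subseteq L_j$ and $R'_j\subseteq R_j$ with $L'_j\Rightarrow R'_j$ such that every vertex of $Y_j$ has more than $k+p$ outneighbors in $L'_j$ and more than $k+p$ inneighbors in $R'_j$.
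\end{enumerate}
\end{definition}

Among the vertices outside $U_j$, only those of $B_j\cup Y_j$ can distinguish two vertices of $U_j$. The set $Y_j$ may be large, but \ref{s:witness} will force every solution to delete almost all of it.

\begin{lemma}\label{lem:seg}
Given $(T,k)$, one can in polynomial time either compute a segmentation, or conclude that $\pw(T-S)>\eta$ for every set $S$ of at most $k$ vertices.
\end{lemma}
\begin{proof}
Find a maximal family of vertex-disjoint $(\eta+1)$-triples by exhaustive search. If it has more than $k$ members, the second outcome holds by Lemma~\ref{lem:triple}. Otherwise let $X$ be the set of their vertices, so $|X|\leq3(\eta+1)k$. By Theorems~\ref{thm:compute} and~\ref{thm:FS}, we can compute an interval decomposition $I$ of $T-X$ with distinct endpoints and of width at most $w=g(\eta+1)$.

For every $x\in X$, mark the following points on the real line:
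\begin{itemize}[nosep]
\item the $k+p+1$ smallest right endpoints of intervals of outneighbors of $x$ in $T-X$;
\item the $k+p+1$ largest left endpoints of intervals of inneighbors of $x$ in $T-X$.
\end{itemize}
If there are fewer endpoints of either kind, mark all of that kind. Let $\alpha_1<\dots<\alpha_{m-1}$ be the marked points, and put $\alpha_0=-\infty$ and $\alpha_m=+\infty$. Define
\[U_j=\{v\in V(T)\setminus X : I(v)\subseteq(\alpha_{j-1},\alpha_j)\}.\]
The set $M$ of the remaining vertices consists of $X$ and of the bags at the marked points. Thus $m\leq2(k+p+1)|X|+1$ and $|M|\leq|X|+wm$.

Fix $j$, and let
\[L'_j=\{v\in M\setminus X:\max I(v)\leq\alpha_{j-1}\},\qquad R'_j=\{v\in M\setminus X:\min I(v)\geq\alpha_j\}.\]
Let $B_j$ be the rest of $M\setminus X$. The interval of a vertex of $B_j$ meets $(\alpha_{j-1},\alpha_j)$ without being contained in it. It therefore contains $\alpha_{j-1}$ or $\alpha_j$, and so $|B_j|\leq2w$.

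Let $Y_j$ be the set of vertices of $X$ that have both an inneighbor and an outneighbor in $U_j$. Every other $x\in X$ satisfies $x\Rightarrow U_j$ or $U_j\Rightarrow x$. We obtain $L_j$ from $L'_j$ by adding the vertices of the first kind, and $R_j$ from $R'_j$ by adding the remaining ones. Now \ref{s:size} holds. Both \ref{s:order} and the relation $L'_j\Rightarrow R'_j$ follow from the positions of the intervals.

It remains to count the neighbors of a vertex $y\in Y_j$. Let $v\in U_j$ be an outneighbor of $y$. The right endpoint of $I(v)$ is not marked. Hence $k+p+1$ outneighbors of $y$ have marked right endpoints smaller than $\max I(v)$. A marked point smaller than $\alpha_j$ is at most $\alpha_{j-1}$, so these outneighbors lie in $L'_j$. Symmetrically, an inneighbor of $y$ in $U_j$ yields $k+p+1$ inneighbors in $R'_j$. This proves \ref{s:witness}.
\end{proof}

The next lemma is the key to the compression. The decomposition $J$ in its statement need not be related to the one used to build the segmentation.

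\begin{lemma}\label{lem:survive}
Consider a segmentation of $(T,k)$, a set $S$ of at most $k$ vertices, and an interval decomposition $J$ of $T-S$ of width at most $\eta$. Then for every $j\in[m]$:
\begin{enumerate}[label=(\roman*),nosep]
\item $|Y_j\setminus S|\leq\eta$;
\item $J(y)$ intersects $J(v)$ for all $y\in Y_j\setminus S$ and $v\in U_j\setminus S$;
\item if $2\ctw(T-S)\leq p$, then $Y_j\subseteq S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $Y_j\setminus S\neq\emptyset$. Put $L=L'_j\setminus S$ and $R=R'_j\setminus S$. Every $y\in Y_j\setminus S$ has more than $p\geq\eta$ outneighbors in $L$ and more than $p$ inneighbors in $R$.

(i) Let $\beta$ be the least right endpoint of an interval $J(v)$ with $v\in R$. Since $L\Rightarrow R$, \eqref{eq:arc} gives $\min J(u)\leq\beta$ for all $u\in L$. Take any $y\in Y_j\setminus S$. The bag at $\beta$ has at most $\eta$ vertices, so it misses an outneighbor $u\in L$ and an inneighbor $v\in R$ of $y$. Then $J(u)$ lies to the left of $\beta$, and $J(v)$ lies to the right. By \eqref{eq:arc},
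\[\min J(y)\leq\max J(u)<\beta<\min J(v)\leq\max J(y).\]
So the bag at $\beta$ contains all of $Y_j\setminus S$.

(ii) Suppose $J(v)<J(y)$. Every outneighbor $u\in L$ of $y$ is an inneighbor of $v$, and hence
\[\min J(u)\leq\max J(v)<\min J(y)\leq\max J(u).\]
This puts more than $\eta$ vertices in the bag at $\max J(v)$, a contradiction. The case $J(y)<J(v)$ is symmetric, with the inneighbors of $y$ in $R$.

(iii) Let $y\in Y_j\setminus S$. As $L\Rightarrow R$, there are $p+1$ arc-disjoint directed triangles through $y$ in $T-S$. In any vertex ordering, each of them uses a backward arc of the cut just before $y$ or of the cut just after $y$. Hence $2\ctw(T-S)\geq p+1$.
\end{proof}

\section{Compressing near-protrusions}\label{sec:compress}

In this section $\Cc$ is a class of pathwidth at most $\eta$, defined by a \CMSO{} sentence $\varphi$. We replace every segment by a table.

\begin{lemma}\label{lem:compress}
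Fix $h\geq0$. Suppose we are given $(T,k)$ with a segmentation such that every solution $S$ satisfies $|Y_j\setminus S|\leq h$ for all $j$. Then we can compute in polynomial time an equivalent instance, of size $\Oh(k^4+k^{h+3})$, of a fixed language. This language can be decided in nondeterministic time $\Oh(N^{c_0})$ on inputs of length $N$, where $c_0$ is an absolute constant.
\end{lemma}
\begin{proof}
Fix an ordering of $M$. Call a set $Y\subseteq B_j\cup Y_j$ \emph{admissible} for $j$ if $|Y\cap Y_j|\leq h$. There are $\Oh(k^h)$ admissible sets for each $j$, and their sizes are bounded by a constant $b_0$. For every $b\leq b_0$ consider the types of $b$-pieces given by Lemma~\ref{lem:types}, and fix a representative $G_\tau$ of every type $\tau$. These finitely many pieces do not depend on the input.

Let $Y$ be admissible for $j$. Coloring each vertex of $U_j$ by its arcs to and from the vertices of $Y$ turns $T[U_j]$ into a $|Y|$-piece $G_{j,Y}$. For a type $\tau$ of $|Y|$-pieces, let
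\[f_j(Y,\tau)=\min\{\,|S_j| : S_j\subseteq U_j\text{ and }G_{j,Y}-S_j\text{ has type }\tau\,\}.\]
If the minimum exceeds $k$ or does not exist, set $f_j(Y,\tau)=k+1$ instead. Types are \CMSO-definable and segments have bounded pathwidth, so Lemma~\ref{lem:opt} computes all these numbers in polynomial time.

The output consists of $k$, the digraph $T[M]$, the $m$ partitions of $M$, and the values of the functions $f_j$ in a canonical order. The digraph and the partitions take $\Oh(k^4)$ bits. There are $\Oh(k^{h+2})$ values, each at most $k+1$. So the size is as claimed.

To define the language, call a tuple $(S_0,\tau_1,\ldots,\tau_m)$ a \emph{candidate} if $S_0\subseteq M$, each set $Y^j=(B_j\cup Y_j)\setminus S_0$ is admissible for $j$, each $\tau_j$ is a type of $|Y^j|$-pieces, and
\[|S_0|+\sum_{j=1}^m f_j(Y^j,\tau_j)\leq k.\]
A candidate determines a semi-complete digraph $T^*$ as follows. Take $T[M\setminus S_0]$ together with the chain of $G_{\tau_1},\ldots,G_{\tau_m}$. For each $j$, add all arcs from $L_j\setminus S_0$ to the $j$-th piece and from this piece to $R_j\setminus S_0$, and join the piece with $Y^j$ according to its colors. The output is declared positive if $T^*\in\Cc$ for some candidate.

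This condition refers only to the output. The digraph $T^*$ has $\Oh(|M|+m)$ vertices. To test whether it belongs to $\Cc$, we look for a decomposition of width at most $\eta$ using Theorem~\ref{thm:compute}, reject if there is none, and otherwise run the automaton of Lemma~\ref{lem:automaton}. Thus a candidate can be guessed and verified in polynomial time of absolute degree.

\begin{claim}\label{cl:replace}
Let $(S_0,\tau_1,\ldots,\tau_m)$ be a candidate. For each $j$, let $S_j\subseteq U_j$ be such that $G_{j,Y^j}-S_j$ has type $\tau_j$, and put $S=S_0\cup S_1\cup\dots\cup S_m$. Then $T-S\in\Cc$ if and only if $T^*\in\Cc$.
\end{claim}
\begin{proof}[Proof of the claim]
Starting from $T-S$, replace the sets $U_j\setminus S_j$ by the pieces $G_{\tau_j}$, one at a time. By \ref{s:order}, the digraph before the $j$-th replacement has the form $D\oplus(G_{j,Y^j}-S_j)$. The context $D$ has boundary $Y^j$. Its set $L$ consists of $L_j\setminus S_0$ and the pieces already inserted, and its set $R$ consists of $R_j\setminus S_0$ and the remaining vertices of the later segments. By Lemma~\ref{lem:types}, passing to $D\oplus G_{\tau_j}$ preserves the truth of $\varphi$. After $m$ replacements we reach $T^*$.
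\end{proof}

Suppose $S$ is a solution. Put $S_0=S\cap M$ and $S_j=S\cap U_j$. The sets $Y^j$ are admissible by assumption. Taking for $\tau_j$ the type of $G_{j,Y^j}-S_j$ gives a candidate, and $T^*\in\Cc$ by Claim~\ref{cl:replace}.

Conversely, suppose some candidate has $T^*\in\Cc$. Each value $f_j(Y^j,\tau_j)$ is at most $k$, so it is attained by a set $S_j$. The union $S_0\cup S_1\cup\dots\cup S_m$ has at most $k$ vertices, and it is a solution by Claim~\ref{cl:replace}.
\end{proof}

\section{Recovering a tournament}\label{sec:hard}

To turn the compression into a kernel we need a counterpart of the theorem of Lewis and Yannakakis~\cite{LY} for tournaments. As in Speckenmeyer's reduction for feedback vertex sets~\cite{Speck}, we represent the edges of a graph by long backward arcs. A general class $\Cc$ may tolerate such arcs, so we first find a tournament over which they are not tolerated.

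For a tournament $Z$, let $\wrap(Z)$ be obtained by adding two vertices $a,c$ with $a\Rightarrow V(Z)$, $V(Z)\Rightarrow c$, and the arc $(c,a)$.

\begin{lemma}\label{lem:filler}
Let $\Cc$ be a hereditary class of bounded pathwidth with arbitrarily large members. Then there are a nonempty tournament $Z$ and a positive integer $\rho$ such that
\[r\cdot Z\in\Cc\quad\text{for all }r\geq1,\qquad\text{and}\qquad\rho\cdot\wrap(\rho\cdot Z)\notin\Cc.\]
\end{lemma}
\begin{proof}
Let $\eta$ bound the pathwidth in $\Cc$. For $r\geq1$, let $Z_{0,r}$ be a single vertex and let $Z_{i+1,r}=\wrap(r\cdot Z_{i,r})$. Note that $Z_{i,r}$ is a subtournament of $Z_{i,r'}$ when $r\leq r'$. Call $i$ \emph{good} if $r\cdot Z_{i,r}\in\Cc$ for all $r$.

Among $n$ intervals that cover each point at most $\eta$ times, at least $n/\eta$ are pairwise disjoint. The corresponding vertices induce a transitive tournament. Hence $\Cc$ contains all transitive tournaments, and $0$ is good. On the other hand, $Z_{t,t}$ contains a $t$-triple, formed by an innermost copy of $t\cdot Z_{0,t}$ and the $t$ pairs of vertices wrapped around it. By Lemma~\ref{lem:triple}, $\eta+1$ is not good.

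Choose a good $i$ such that $i+1$ is not good, and choose $\rho$ with $\rho\cdot Z_{i+1,\rho}\notin\Cc$. Put $Z=Z_{i,\rho}$. The second assertion holds by the choice of $\rho$. The first holds because $r\cdot Z$ is a subtournament of $r'\cdot Z_{i,r'}$ for $r'=\max(r,\rho)$.
\end{proof}

\begin{lemma}\label{lem:hard}
Let $\Cc$ be as in Lemma~\ref{lem:filler}. There is a polynomial-time reduction from \textsc{Vertex Cover} to \Del{} that maps a graph with $n$ vertices to a tournament with $\Oh(n^4)$ vertices.
\end{lemma}
\begin{proof}
Take $Z$ and $\rho$ from Lemma~\ref{lem:filler}. Let $(G,\kappa)$ be an instance of \textsc{Vertex Cover} with vertices $v_1,\ldots,v_n$; we may assume $1\leq\kappa\leq n$. Put
\[N=\rho(\kappa+1),\qquad k=N\kappa,\qquad F=(k+\rho)\cdot Z.\]
Form the chain of $v_1,F,v_2,F,\ldots,F,v_n$, and reverse the arc between $v_i$ and $v_j$ for every edge $v_iv_j$ of $G$. Call the result $T_G$. We output $(T,k)$ with $T=N\cdot T_G$.

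Suppose $G$ has a vertex cover of size at most $\kappa$, and delete it from every copy of $T_G$. What remains is a chain of single vertices and copies of $Z$. This is a subtournament of some $r\cdot Z$, so it belongs to $\Cc$.

Conversely, let $S$ be a solution. Every copy of $F$ contains $\rho$ copies of $Z$ that avoid $S$. So if both ends of an edge of $G$ survive in a copy of $T_G$, the remainder of that copy contains $\wrap(\rho\cdot Z)$. Since $\Cc$ is hereditary, this happens in at most $\rho-1$ copies. In every other copy, $S$ contains a vertex cover of $G$. If $G$ had no vertex cover of size at most $\kappa$, we would get
\[|S|\geq(N-\rho+1)(\kappa+1)=k+N-(\rho-1)(\kappa+1)>k.\qedhere\]
\end{proof}

We can now prove the upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:seg} with $p=\eta$. If it returns no segmentation, the instance is negative. Otherwise, by Lemma~\ref{lem:survive}(i), we may apply Lemma~\ref{lem:compress} with $h=\eta$. This gives a compression of size $N\in\Oh(k^{\eta+3})$.

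Now let $\Cc$ be hereditary. Suppose first that its members have at most $n_0$ vertices, for some $n_0$. Then an instance with more than $k+n_0$ vertices is negative, and any other instance is already small enough.

Otherwise Lemma~\ref{lem:hard} applies. The target language of the compression is decidable in nondeterministic time $\Oh(N^{c_0})$. The Cook--Levin theorem and the usual reduction from satisfiability therefore turn the compressed instance into an equivalent instance of \textsc{Vertex Cover} of size $\Oh(N^{c_1})$, where $c_1$ depends only on $c_0$. Lemma~\ref{lem:hard} turns it into an equivalent instance of \Del{} on a tournament, of size $\Oh(N^{8c_1})$. As $\eta+3\leq4\eta$, we may take $c=32c_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
All these classes are hereditary, so we check definability and bounded pathwidth.

In cases (a) and (b), the pathwidth is bounded by Theorem~\ref{thm:FS} and Lemma~\ref{lem:triple}, because every subdivision is an immersion. A subdivision of $H$ is expressed by quantifying over the branch vertices and over the disjoint interiors of the paths, since reachability within a vertex set is definable. Containing a fixed digraph as an immersion is also definable with quantification over vertex sets only; see~\cite{GHO,Jungles}.

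For (c) we use two results of Kim and Seymour~\cite{KS}. Semi-complete digraphs that exclude a fixed strong minor have bounded pathwidth, and semi-complete digraphs are well-quasi-ordered by strong minors. So $\Cc$ has bounded pathwidth and is defined by finitely many excluded strong minors. The definition of a strong minor translates directly into \CMSO.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
It suffices to reach a situation in which Lemma~\ref{lem:compress} applies with $h=0$. The kernel is then obtained as in the proof of Theorem~\ref{thm:main}.

If the cutwidth in $\Cc$ is at most $w$, apply Lemma~\ref{lem:seg} with $p=\max(\eta,2w)$. By Lemma~\ref{lem:survive}(iii), every solution contains every set $Y_j$, as required. Classes that exclude an immersion have bounded cutwidth by~\cite{CFS}.

Now let $\Cc$ consist of all semi-complete digraphs of pathwidth at most $\eta$. This class is closed under strong minors~\cite{KS}, so it is \CMSO-definable by the previous proof. Compute a segmentation with $p=\eta$. Obtain $T'$ from $T$ by changing the arcs between $Y_j$ and $U_j$ so that $Y_j\Rightarrow U_j$, for every $j$. No arc mentioned in Definition~\ref{def:seg} has changed, so the same sets form a segmentation of $(T',k)$.

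Let $|S|\leq k$. By Lemma~\ref{lem:survive}(ii), in any decomposition of $T-S$ or of $T'-S$ of width at most $\eta$, every surviving pair whose arcs were changed has intersecting intervals. Such a decomposition is therefore valid for both digraphs, and the two instances have the same solutions. In $T'$ we may move all of $Y_j$ into $L_j$, which makes $Y_j$ empty.
\end{proof}

\section{Bounding the degree from below}\label{sec:lower}

The tables in Lemma~\ref{lem:compress} are large because the behavior of a segment may depend on which tuple of vertices of $Y_j$ survives. We now show that a single excluded topological minor can make this dependence arbitrary. We use the following case of the cross-composition theorem.

\begin{theorem}[Bodlaender, Jansen, and Kratsch~\cite{BJK}]\label{thm:cross}
Let $\Pi$ be a parameterized problem and $\delta$ a positive integer. Suppose a polynomial-time algorithm maps any $t$ graphs on the vertex set $[s]$, $s\geq2$, to an instance of $\Pi$ with parameter at most $t^{1/\delta}\cdot s^{\Oh(1)}$ that is positive if and only if one of the graphs is $3$-colorable. Then for no $\varepsilon>0$ does $\Pi$ have a compression of size $\Oh(k^{\delta-\varepsilon})$, unless $\collapse$.
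\end{theorem}

Fix $\delta$ and put $d=2\delta+2$. Consider the tournament on $\mathbb{Z}_{2r+1}$ with arcs from each $i$ to $i+1,\ldots,i+r$. After deleting fewer than $r$ vertices, the remaining ones still form a directed cycle in their cyclic order. By Menger's theorem, there are $r$ internally disjoint paths from any vertex to any other. Let $Q_1$ and $Q_2$ be these tournaments for $r=d+2$ and $r=d+3$, respectively. Choose a vertex $a$ of $Q_1$ and distinct vertices $b,y_1,\ldots,y_d$ of $Q_2$.

The digraph $H$ consists of $Q_1$, $Q_2$, a new vertex $z$, and the arcs
\[(b,z),\ (y_1,z),\ \ldots,\ (y_d,z),\ (z,a),\ (a,b).\]
It is strongly connected and has $4d+13=8\delta+21$ vertices.

For $n\geq1$ and sets $A_1,\ldots,A_n\subseteq[d]$, we define a tournament $G(A_1,\ldots,A_n)$. Start from the chain of $Q_1,p_1,\ldots,p_n,Q_2$, where the $p_j$ are single vertices, and call the terms of this chain \emph{layers}. Reverse the arcs needed to make
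\[P=b\,p_n\,p_{n-1}\cdots p_1\,a\]
a directed path. Finally, reverse the arc from $p_j$ to $y_i$ whenever $i\in A_j$.

\begin{lemma}\label{lem:gadget}
The tournament $G(A_1,\ldots,A_n)$ has pathwidth at most $2d+8$. It contains a subdivision of $H$ if and only if $A_j=[d]$ for some $j$.
\end{lemma}
\begin{proof}
Assign the interval $\{0\}$ to the vertices of $Q_1$, the interval $[j-1,j]$ to $p_j$, the interval $[1,n]$ to each $y_i$, and $\{n\}$ to the other vertices of $Q_2$. This is an interval decomposition of width $|V(Q_2)|+1=2d+8$.

If $A_j=[d]$, map $Q_1$ and $Q_2$ to themselves and $z$ to $p_j$. Route $(b,z)$ and $(z,a)$ along the two parts of $P$. All other arcs of $H$ are present as single arcs.

Conversely, consider a subdivision of $H$. We first locate its branch vertices. Suppose $v\notin\{y_1,\ldots,y_d\}$ lies in a later layer than $u$. Every path from $v$ to $u$ uses a backward arc of the cut just after the layer of $u$. One such arc lies on $P$. Each of the others has some $y_i$ as its tail, and then $y_i$ is an internal vertex of the path. So there are at most $d+1$ internally disjoint paths from $v$ to $u$.

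For $s\in\{1,2\}$, let $W_s$ be the set of images of the vertices of $Q_s$. Any two vertices of $W_s$ are joined by $d+2$ internally disjoint paths in each direction. Hence $W_s\setminus\{y_1,\ldots,y_d\}$ lies in one layer. This set has more than one vertex, so the layer is $Q_1$ or $Q_2$. If it is $Q_1$, then $W_s$ contains no $y_i$, because every path from $y_i$ to $Q_1$ uses the arc $(p_1,a)$. Thus $W_s$ is contained in $V(Q_1)$ or in $V(Q_2)$. Comparing sizes gives $W_2=V(Q_2)$, and then $W_1=V(Q_1)$.

Consequently $z$ is mapped to some $p_j$, and all internal vertices of the paths are among $p_1,\ldots,p_n$. The path representing $(z,a)$ enters $Q_1$ from $p_1$, and an arc can decrease the index of $p_i$ by at most one. So this path visits all of $p_1,\ldots,p_{j-1}$.

The $d+1$ paths that end at $p_j$ start at distinct vertices of $Q_2$. Their penultimate vertices are therefore $d+1$ distinct inneighbors of $p_j$, none of them in $V(Q_1)\cup\{p_1,\ldots,p_{j-1}\}$. The only such inneighbors are the predecessor of $p_j$ on $P$ and the vertices $y_i$ with $i\in A_j$. Hence $A_j=[d]$.
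\end{proof}

If $A_n=[d]$ and all other $A_j$ are empty, the proof shows that every subdivision of $H$ uses all vertices. So there are arbitrarily large vertex-minimal tournaments that contain a subdivision of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Cc$ be either of the two classes in the statement; note that $4\delta+12=2d+8$. It is hereditary, has bounded pathwidth, and contains all transitive tournaments. Since $H$ is strongly connected, a chain belongs to $\Cc$ if and only if all its terms do. So Lemma~\ref{lem:filler} gives $Z\in\Cc$ and $\rho$ with $\wrap(\rho\cdot Z)\notin\Cc$. We construct a composition as in Theorem~\ref{thm:cross}.

\emph{Constraints.} Given $t$ graphs on $[s]$, let $q=\max(4,\lceil t^{1/(2\delta)}\rceil)$. Repeating graphs if needed, index them as $G_x$ for $x\in[q]^{d-2}$. Introduce variables $x_1,\ldots,x_{d-2}$ and $c_1,\ldots,c_s$, all with domain $[q]$. For every pair $u<v$ in $[s]$, create $q+1$ copies of the following constraint on the $d$ variables $x_1,\ldots,x_{d-2},c_u,c_v$:
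\[c_u,c_v\in[3],\quad\text{and}\quad c_u\neq c_v\ \text{ if $uv$ is an edge of }G_{(x_1,\ldots,x_{d-2})}.\]
The system is satisfiable if and only if one of the graphs is $3$-colorable. It has $\mu=(q+1)\binom{s}{2}$ constraints, and each variable occurs in more than $q$ of them. Put
\[k=(q-1)d\mu\in\Oh(t^{1/\delta}s^2).\]

\emph{The tournament.} For each constraint we build a \emph{block}. Let $f^1,\ldots,f^n\in[q]^d$ be the tuples that violate the constraint; there is at least one, as $q\geq4$. Start from $G(\emptyset,\ldots,\emptyset)$ with vertices $p_1,\ldots,p_n$. Replace each $y_i$ by a transitive tournament on vertices $y_{i,1},\ldots,y_{i,q}$, each of which inherits the arcs of $y_i$. Then, for all $i$ and $j$, reverse the arc from $p_j$ to $y_{i,e}$, where $e$ is the $i$-th entry of $f^j$. We call $y_{i,e}$ a \emph{selector}; it stands for giving the value $e$ to the $i$-th variable of the constraint.

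If only the selectors $y_{1,e_1},\ldots,y_{d,e_d}$ are kept, the block becomes $G(A_1,\ldots,A_n)$ with $A_j=\{i:f^j_i=e_i\}$. By Lemma~\ref{lem:gadget}, it then belongs to $\Cc$ if and only if $(e_1,\ldots,e_d)$ satisfies the constraint.

Two selectors \emph{conflict} if they lie in different blocks and give different values to the same variable. To obtain $T$, form a chain of all blocks with a copy of $(k+\rho)\cdot Z$ between every two consecutive ones. Then reverse the arc between any two conflicting selectors. This takes polynomial time, since $d$ is fixed.

\emph{Correctness.} Given a satisfying assignment, delete the $k$ selectors that disagree with it. No conflicting pair remains. So the rest is a chain of members of $\Cc$, and it belongs to $\Cc$.

Conversely, let $S$ be a solution. Between any two blocks there are $\rho$ copies of $Z$ that avoid $S$. Together with two surviving conflicting selectors, they would induce $\wrap(\rho\cdot Z)$. Hence $S$ meets every conflicting pair.

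Consider a variable that occurs in $\nu>q$ constraints, and so has $q\nu$ selectors. If its surviving selectors all lie in one block, there are at most $q<\nu$ of them. Otherwise two of them lie in different blocks and have the same value. Any selector of this variable with another value conflicts with one of these two, so all surviving selectors have that value. In both cases $S$ contains at least $(q-1)\nu$ selectors of the variable. Equality holds only if the survivors are exactly the $\nu$ selectors of one value.

These lower bounds add up to $k$. So equality holds for every variable, and $S$ contains only selectors. The surviving selectors thus describe an assignment. The remainder of each block belongs to $\Cc$, so this assignment satisfies every constraint.
\end{proof}

\section{Solving, approximating, and packing}\label{sec:algo}

The exact algorithm uses iterative compression~\cite{RSV}, as does the algorithm of Dom et al.~\cite{DGHNT} for feedback vertex sets in tournaments. The following lemma solves the subproblem that arises in each step. The difficulty is that the known decomposition of $T[W]$ may differ from the unknown decomposition of the digraph we are looking for. We show that the two can be traversed together.

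\begin{lemma}\label{lem:disjoint}
Let $\Cc$ be a \CMSO-definable class of pathwidth at most $\eta$. Suppose we are given a semi-complete digraph $T$ and a partition of $V(T)$ into sets $K$ and $W$ with $\pw(T[W])\leq\eta$. Then in polynomial time we can find a largest set $W'\subseteq W$ with $T[K\cup W']\in\Cc$, or conclude that there is no such set.
\end{lemma}
\begin{proof}
Compute a decomposition $I$ of $T[W]$ of width at most $\eta$ with distinct endpoints. A \emph{run} is a sequence of moves, each of which opens a vertex that is not open, closes an open vertex, or advances a pointer past the next endpoint of $I$. Initially nothing is open and the pointer precedes all endpoints. At any moment, $K^-$ denotes the set of vertices of $K$ already closed, and $K^+$ the set of those not yet opened. The moves must obey the following rules.
\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*),nosep]
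\item\label{r:width} At most $2\eta$ vertices are open at a time, and no vertex of $K^-$ is opened again.
\item\label{r:pointer} A vertex $v\in W$ can be opened only before the pointer passes $\min I(v)$, and closed only after it passes $\max I(v)$.
\item\label{r:arcs} When a vertex $v$ is opened, $K^-\Rightarrow v$. When it is closed, $v\Rightarrow K^+$.
\end{enumerate}
The rules imply that every vertex is opened at most once. A run is \emph{complete} if at its end $K^-=K$ and no vertex is open.

Let $K\cup W'$ be the set of vertices opened in a complete run. The periods during which they are open form an interval decomposition of $T[K\cup W']$ of width at most $2\eta$. Indeed, suppose $u$ is closed before $v$ is opened. If both lie in $W$, then $I(u)<I(v)$ by \ref{r:pointer}, so $u\Rightarrow v$. Otherwise $u\Rightarrow v$ by \ref{r:arcs}.

\begin{claim}\label{cl:merge}
If $W'\subseteq W$ and $\pw(T[K\cup W'])\leq\eta$, then some complete run opens exactly $K\cup W'$.
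\end{claim}
\begin{proof}[Proof of the claim]
Let $J$ be a decomposition of $T[K\cup W']$ of width at most $\eta$ with distinct endpoints. We merge the sequences of endpoints of $I$ and of $J$ so that, for every $v\in W'$, both left endpoints of $v$ precede both its right endpoints.

We output endpoints one at a time. Call the next endpoint of a sequence \emph{blocked} if it is the right endpoint of some $v\in W'$ whose left endpoint in the other sequence has not been output. If one sequence is exhausted, the other is not blocked. Suppose both are blocked, by $u$ in $I$ and by $v$ in $J$. Then $I(u)<I(v)$ and $J(v)<J(u)$. This gives $u\Rightarrow v$ and $v\Rightarrow u$, which is impossible. So we can always output an endpoint that is not blocked.

Follow the merged sequence, advancing the pointer at each endpoint of $I$. Open each vertex of $K\cup W'$ just before its first endpoint, and close it just after its last one. Rule \ref{r:pointer} is clear. Rule \ref{r:arcs} holds because the open period of each vertex contains its interval in $J$. By the choice of the merged sequence, the open vertices are always covered by one bag of $I$ and one bag of $J$. This gives \ref{r:width}.
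\end{proof}

Let $\mathcal{A}$ be a deterministic automaton from Lemma~\ref{lem:automaton} for $\Cc$ and width $2\eta$. By the above, it suffices to find a complete run that opens as many vertices as possible among those whose code is accepted by $\mathcal{A}$.

The \emph{state} of a run consists of the position of the pointer, the contents of the $2\eta$ slots, the set $K^-$, and the state of $\mathcal{A}$. It determines $K^+$, the legal moves, and the states to which they lead. Rule \ref{r:arcs} gives $K^-\Rightarrow K^+$ in every reachable state. It follows that, for a fixed set of open vertices, the possible sets $K^-$ are linearly ordered by inclusion. Indeed, two incomparable ones would give vertices $u,v$ with $u\Rightarrow v$ and $v\Rightarrow u$.

Hence there are $\Oh(n^{2\eta+2})$ reachable states, where $n=|V(T)|$. They form an acyclic digraph, because a run has at most $4n$ moves. We find the desired run by a longest-path computation in which openings have weight $1$ and other moves have weight $0$.
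\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $\eta$ bound the pathwidth in $\Cc$. Let $v_1,\ldots,v_n$ be the vertices of $T$, and let $T_i=T[\{v_1,\ldots,v_i\}]$. We compute solutions to $(T_i,k)$ for $i=0,1,\ldots,n$, starting from the empty set.

Given a solution $S$ to $(T_{i-1},k)$, put $X=S\cup\{v_i\}$ and $W=V(T_i)\setminus X$. Then $T[W]\in\Cc$. For each of the at most $2^{k+1}$ sets $K\subseteq X$, apply Lemma~\ref{lem:disjoint} to $T[K\cup W]$. The best outcome is a largest induced subdigraph of $T_i$ in $\Cc$. If it omits at most $k$ vertices, we have the next solution. Otherwise $(T_i,k)$ is negative, and so is $(T,k)$, because $\Cc$ is hereditary.

For the approximation, choose $t>\eta$ with $3t/(t-\eta)\leq3+\varepsilon$. Let $X$ be the vertex set of a maximal family of disjoint $t$-triples. By Theorem~\ref{thm:FS} and Lemma~\ref{lem:opt}, we can find a smallest $S'$ with $T-X-S'\in\Cc$. We output $X\cup S'$. If $S^*$ is an optimal deletion set, then $|X|\leq(3+\varepsilon)|S^*\cap X|$ by Lemma~\ref{lem:triple}. Also $|S'|\leq|S^*\setminus X|$, because $\Cc$ is hereditary. Adding the two inequalities gives the claimed ratio.
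\end{proof}

For Theorem~\ref{thm:ep} we sweep a decomposition once for each topological ordering of the strong components of $H$. This idea is due to Bo\.zyk and Pilipczuk~\cite{BPep}. The improvement comes from packing triples first, after which the width no longer depends on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:ep}]
Suppose $T$ has no $k$ disjoint subdivisions of $H$. Put $t=|V(H)|+|A(H)|$, and let $X$ be the vertex set of a maximal family of disjoint $t$-triples. By Lemma~\ref{lem:triple}, $|X|<3tk$. Let $I$ be a decomposition of $T-X$ of width at most $g(t)$.

Let $\pi=(C_1,\ldots,C_h)$ be a topological ordering of the strong components of $H$. Let $D_1,\ldots,D_{hk}$ be the sequence that lists $C_1$ exactly $k$ times, then $C_2$ exactly $k$ times, and so on. Put $\beta_0=-\infty$. For $i=1,\ldots,hk$, let $\beta_i$ be the least real $\beta$ such that the vertices $v$ with $I(v)\subseteq(\beta_{i-1},\beta]$ induce a digraph containing a subdivision of $D_i$. If there is no such $\beta$, put $\beta_i=+\infty$ and stop.

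The process must stop in this way. Otherwise we obtain subdivisions of $D_1,\ldots,D_{hk}$ on disjoint vertex sets, with all arcs present from earlier sets to later ones. For each $r\in[k]$, the $r$-th subdivisions of $C_1,\ldots,C_h$ can then be joined by single arcs into a subdivision of $H$. These $k$ subdivisions are disjoint, contrary to our assumption.

Run the process for every $\pi$, and let $X'$ be the union of the bags at all finite points $\beta_i$ obtained. Then $|X'|\leq h!\cdot hk\cdot g(t)$. It remains to show that $X\cup X'$ meets every subdivision of $H$.

Suppose some subdivision $\widehat H$ avoids $X\cup X'$. The chosen points divide the line into open cells, and the interval of each vertex of $\widehat H$ lies within a cell. No arc goes from a later cell to an earlier one. So the image in $\widehat H$ of each strong component of $H$ lies in one cell. Sort the components by their cells, breaking ties by a fixed topological ordering. This gives a topological ordering $\pi$; consider its sequences $D_i$ and $\beta_i$.

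We show by induction on $i$ that the image of $D_i$ lies to the right of $\beta_i$. It lies to the right of $\beta_{i-1}$: this is trivial for $i=1$, and otherwise follows from the induction hypothesis and the choice of $\pi$. If its cell were to the left of $\beta_i$, the largest right endpoint in this image would contradict the definition of $\beta_i$. This proves the induction step. For the index $i$ with $\beta_i=+\infty$ we get a contradiction.
\end{proof}

\appendix
\section{Derivation of Lemmas~\ref{lem:automaton}--\ref{lem:types}}\label{app:logic}

The three lemmas are special cases of classical results on \CMSO; see~\cite{Courcelle,CE,CMR}. We show how our formulations follow.

\begin{proof}[Proof of Lemma~\ref{lem:automaton}]
Identify the vertices of $T$ with the opening positions of the code, and consider two such positions $i<j$. If the slot of $i$ is closed somewhere between them, then $i\Rightarrow j$. Otherwise the arcs between $i$ and $j$ are recorded in the letter at $j$. So the vertex set, the colors, and the arc relation are first-order definable in the code, and $\varphi$ translates into a \CMSO{} sentence about words. On words, modular counting can be expressed in monadic second-order logic. By the B\"uchi--Elgot--Trakhtenbrot theorem, every language of words definable in this logic is regular.
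\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Compute a decomposition by Theorem~\ref{thm:compute} and scan its events. At each opening, either keep the vertex or delete it at cost $1$. The events of the kept vertices produce the code of a decomposition of $T-S$, which we feed to the automaton of Lemma~\ref{lem:automaton}. It suffices to remember the position in the scan, the contents of the slots, and the state of the automaton. Dynamic programming over these polynomially many states finds the cheapest accepted choice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
Consider the \CMSO{} sentences that have quantifier rank at most that of $\varphi$ and use only the moduli occurring in $\varphi$. Over a fixed finite vocabulary there are finitely many of them up to equivalence. Call the set of those true in a structure its \emph{theory}. We let two $b$-pieces have the same type if they have the same theory. Then there are finitely many types, and each is definable.

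The composition theorem~\cite{Courcelle,CE} states that the theory of a disjoint union of two structures is determined by their theories. Regard a $b$-context $D$ as a colored digraph, with separate colors for $L,R,y_1,\ldots,y_b$. The arc relation of $D\oplus G$ is defined in the disjoint union of $D$ and $G$ by a fixed quantifier-free formula. Substituting this formula into $\varphi$ changes neither the quantifier rank nor the moduli. Hence the truth of $\varphi$ in $D\oplus G$ is determined by the theories of $D$ and $G$.
\end{proof}

\end{document}
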